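# A direct proof of the Laplacian criterion for extremal total positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Röttger, Engelke and Zwiernik proved that a Hüsler–Reiss distribution is extremally totally positive if and only if its precision matrix is the Laplacian of a connected graph. We prove this, with all the equivalent conditions in their theorem, from one matrix identity and one second difference. The proof starts from the definitions and uses neither strong total positivity nor the matrix-tree theorem. We also give short proofs of their location-mixture theorem, without its support hypothesis, and of the consistency of their estimator.

## 1. The theorem

Write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum, $\mathbf 1$ for the all-ones vector, and $e_i$ for the standard basis vectors. A function $f:\mathbb R^d\to[0,\infty)$ is **MTP₂** if
$$f(x\vee y)\,f(x\wedge y)\ge f(x)\,f(y)\qquad\text{for all }x,y. \tag{1}$$
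A random vector is MTP₂ if it has such a density.

Let $d\ge2$. Let $\Gamma$ be a symmetric $d\times d$ matrix with zero diagonal such that $z^\top\Gamma z<0$ for all nonzero $z\perp\mathbf 1$. For $k\in\{1,\dots,d\}$, put
$$\Sigma^{(k)}_{ij}=\tfrac12(\Gamma_{ik}+\Gamma_{jk}-\Gamma_{ij})\quad(i,j\ne k),\qquad \Theta^{(k)}=(\Sigma^{(k)})^{-1}.$$

As in [REZ, §§2.2–2.3], the **Hüsler–Reiss** Pareto vector $Y$ with variogram $\Gamma$ is specified by the conditional vectors $Y^k=(Y\mid Y_k>0)$, which satisfy
$$Y^k\overset d=W^k+E\mathbf 1 .$$
Here $E$ is standard exponential and independent of $W^k$, and $W^k_k=0$. The remaining coordinates $W^k_{\setminus k}$ are Gaussian with covariance $\Sigma^{(k)}$ and mean $\mu=-\operatorname{diag}(\Sigma^{(k)})/2$. The vector $Y$ is **EMTP₂** if every $Y^k$ is MTP₂.

The **precision matrix** is the pseudoinverse
$$\Theta=\Sigma^+,\qquad\text{where }\Sigma=-\tfrac12P\Gamma P,\quad P=I-\tfrac1d\mathbf 1\mathbf 1^\top .$$
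Thus $\Theta$ annihilates $\mathbf 1$ and inverts $\Sigma$ on $\mathbf 1^\perp$. In [REZ] it is also defined by $\Theta_{ij}=\Theta^{(k)}_{ij}$ for $k\ne i,j$. Our proof shows that the two definitions agree.

An **M-matrix** is a positive definite matrix with nonpositive off-diagonal entries. It is **diagonally dominant** if its row sums are nonnegative. A **Laplacian** is a symmetric matrix $L$ with zero row sums and nonpositive off-diagonal entries. Its graph has an edge of weight $-L_{ij}$ whenever $L_{ij}<0$.

**Theorem 1** ([REZ, Theorem 3.4]). *The following are equivalent.*

- **(E)** *$Y$ is EMTP₂.*
- **(L)** *$\Theta$ is the Laplacian of a connected graph with positive edge weights.*
- **(i)** *$\Theta_{ij}\le0$ for all $i\ne j$.*
- **(ii)** *Every $\Theta^{(k)}$ is a diagonally dominant M-matrix.*
- **(iii)** *Every $\Theta^{(k)}$ is an M-matrix.*
- **(iv)** *Some $\Theta^{(k)}$ is a diagonally dominant M-matrix.*

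## 2. Previous work and what is new

The only published proof of Theorem 1 that I know is the original one. The survey [EHLR] and the recent papers [DER, EAR] quote the result from [REZ]. That proof has four components:

1. It converts MTP₂ of $Y^k$ into *strong* MTP₂ of $W^k_{\setminus k}$, through Lemma B.1, Theorem 3.1 and Theorem 3.2 of [REZ].
2. It quotes the characterization of strongly MTP₂ Gaussians [RSTU], a result from discrete convex analysis [Mu, MS].
3. It passes from $\Theta^{(k)}$ to $\Theta$ using a quoted pseudoinverse formula and a diagram of linear maps and their adjoints (Propositions 2.1 and A.3, Lemma A.4).
4. It obtains connectivity from the weighted matrix-tree theorem.

**The new proof.** Section 3 stays in the coordinates of $Y^k$, where the MTP₂ inequality on a coordinate square says exactly that $\Theta_{ij}\le0$. This makes components 1 and 2 unnecessary. Component 3 becomes one matrix multiplication, and component 4 becomes one sentence about a kernel. No result from the literature on extremes or total positivity is invoked.

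**Credit for the ingredients.** The relations between $\Theta$ and $\Theta^{(k)}$ are due to [EH, HES]. The log-quadratic form of the density is known [HD, HES, DER]. The sign test for supermodularity of a quadratic form is classical and underlies the Gaussian MTP₂ criterion [KR83]. One could therefore also assemble a proof from the explicit density formula of [HES] and the mixed-derivative criterion for supermodularity [To]. Our argument is related to that route but needs less. It never computes the linear term or the normalizing constant of the density, and it needs no passage from a local criterion to a global one.

**Two supplements.** Sections 4 and 5 are not used in the proof of Theorem 1. Section 4 proves [REZ, Theorem 3.1] without the marginalization theorem for MTP₂ densities, and removes its support hypothesis. Section 5 proves [REZ, Theorems 5.7 and 5.9] without duality, Berge's maximum theorem or a separate existence theorem.

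## 3. Proof of Theorem 1

Fix any $k$, and define $D:\mathbb R^d\to\mathbb R^{d-1}$ by $Dy=(y_i-y_k)_{i\ne k}$. Then $\ker D=\mathbb R\mathbf 1$ and $DP=D$, and $D^\top$ is a bijection from $\mathbb R^{d-1}$ onto $\mathbf 1^\perp$.

**Step 1: the matrix identity.** By definition,
$$\Sigma^{(k)}=-\tfrac12D\Gamma D^\top=D\Sigma D^\top,$$
and this matrix is positive definite by the hypothesis on $\Gamma$. Put $M=D^\top\Theta^{(k)}D$. Then
$$M\Sigma D^\top=D^\top\Theta^{(k)}\Sigma^{(k)}=D^\top,$$
so $M$ inverts $\Sigma$ on $\mathbf 1^\perp$. Also $M\mathbf 1=0$. Hence
$$\Theta=D^\top\Theta^{(k)}D. \tag{2}$$
In particular, $\ker\Theta=\mathbb R\mathbf 1$. Deleting column $k$ of $D$ leaves the identity matrix, so deleting row and column $k$ of $\Theta$ leaves $\Theta^{(k)}$.

**Step 2: (E) ⇔ (i).** The linear map $y\mapsto(y_k,Dy)$ has determinant $\pm1$ and sends $W^k+E\mathbf 1$ to $(E,W^k_{\setminus k})$. So $Y^k$ has a density $f$ that vanishes outside $H=\{y:y_k>0\}$ and on $H$ satisfies
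$$\log f(y)=\text{const}-y_k-\tfrac12(Dy-\mu)^\top\Theta^{(k)}(Dy-\mu).$$
By (2), this is $-\tfrac12y^\top\Theta y$ plus an affine function of $y$.

Inequality (1) is trivial unless $x,y\in H$, and then $x\wedge y$ and $x\vee y$ also lie in $H$. Write
$$m=x\wedge y,\qquad x=m+u,\qquad y=m+v.$$
Then $u,v\ge0$, $u_iv_i=0$ for every $i$, and $x\vee y=m+u+v$. The affine terms cancel in the second difference, which leaves
$$\log\frac{f(m+u+v)\,f(m)}{f(m+u)\,f(m+v)}=-u^\top\Theta v=-\sum_{i\ne j}\Theta_{ij}u_iv_j. \tag{3}$$

If (i) holds, the right side is nonnegative, so $Y^k$ is MTP₂. Conversely, if $Y^k$ is MTP₂, taking $u=e_i$ and $v=e_j$ gives $\Theta_{ij}\le0$. This works for any version of the density, because for almost every $m\in H$ that version agrees with $f$ at all four points. Since $k$ was arbitrary, (E) ⇔ (i).

**Step 3: the matrix conditions.** Clearly (L) implies (i). Under (i), $\Theta$ is a Laplacian because $\Theta\mathbf 1=0$. The indicator vector of any component of its graph lies in $\ker\Theta=\mathbb R\mathbf 1$, so the graph is connected. Thus (i) ⇔ (L).

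The positive definite matrix $\Theta^{(k)}$ has entries $\Theta_{ij}$ for $i,j\neq k$, and its $i$th row sum is $-\Theta_{ik}$. So, for each single $k$, it is a diagonally dominant M-matrix exactly when (i) holds. Thus (i) ⇔ (ii) ⇔ (iv).

Trivially (ii) implies (iii). If $d\ge3$, then (iii) implies (i) by choosing $k\notin\{i,j\}$. If $d=2$, then (i) always holds, since $\Theta_{12}=-\Theta_{11}<0$. ∎

## 4. The location-mixture theorem

A function $f:\mathbb R^n\to[0,\infty)$ is **strongly MTP₂** if
$$f\big(x\vee(y-\alpha\mathbf 1)\big)\,f\big((x+\alpha\mathbf 1)\wedge y\big)\ge f(x)f(y)\qquad\text{for all }x,y\text{ and all }\alpha\ge0. \tag{4}$$
Let $X_0\in\mathbb R$ and $X\in\mathbb R^n$ be independent, with densities $f_0$ and $f$. As in [REZ], we take the density of $(X_0,X+X_0\mathbf 1)$ to be
$$g(s,z)=f_0(s)F(s,z),\qquad F(s,z)=f(z-s\mathbf 1).$$

**Theorem 2.** *For any densities $f_0$ and $f$:*

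- **(a)** *$g$ is MTP₂ if and only if $f$ is strongly MTP₂;*
- **(b)** *$g$ is strongly MTP₂ if and only if both $f_0$ and $f$ are.*

Theorem 3.1 of [REZ] is the case in which $f_0$ has support $[c,\infty)$. The passage from $f$ to $F$ is the standard correspondence between $L^\natural$-convex and $L$-convex functions [Mu], and it also underlies [REZ, Lemma B.1]. There are two new steps. A doubling argument removes the support hypothesis in (a). Restriction to a line replaces the marginalization theorem of [KR80] in (b).

**Proof of (a).** Index the coordinates of $\mathbb R^{1+n}$ from $0$, and call $|p_0-q_0|$ the *gap* of a pair $p,q$. Up to order, every pair has the form
$$p=(s,x+s\mathbf 1),\qquad q=(t,y+t\mathbf 1),\qquad \alpha=s-t\ge0.$$
Then $F(p)=f(x)$, $F(q)=f(y)$, and
$$F(p\vee q)=f\big(x\vee(y-\alpha\mathbf 1)\big),\qquad F(p\wedge q)=f\big((x+\alpha\mathbf 1)\wedge y\big).$$
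So (1) for $F$ at this pair is exactly (4) at $(x,y,\alpha)$. Inequality (1) for $g$ is the same inequality multiplied by $f_0(s)f_0(t)$. This proves "if".

Conversely, suppose that $g$ is MTP₂, and let $A=\{f_0>0\}$. The same observation shows that $F$ satisfies (1) for every pair whose gap lies in $A-A$. If $A$ contains a half-line, we are done.

For general $f_0$, we use Steinhaus's theorem [St]: the difference set of a measurable subset of $\mathbb R$ of positive measure contains a neighbourhood of $0$. So $F$ satisfies (1) for all gaps up to some $\delta>0$. It suffices to show that any such $\delta$ can be doubled.

Let $0\le p_0-q_0\le2\delta$. We may assume that $F(p)F(q)>0$. For any $r$ with $r_0=(p_0+q_0)/2$, apply (1) successively to the pairs
$$(p,\ r),\qquad(p\wedge r,\ q),\qquad\big(p\vee r,\ (p\wedge r)\vee q\big),$$
each of which has gap at most $\delta$. This sorts the three points coordinatewise and gives
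$$F(p)F(r)F(q)\le F(p\vee r\vee q)\,F\big(\operatorname{med}(p,r,q)\big)\,F(p\wedge r\wedge q), \tag{5}$$
where $\operatorname{med}$ is the coordinatewise median.

First take $r=p-\tfrac12(p_0-q_0)\mathbf 1$. Since $F$ is invariant under translation along $\mathbf 1$, we have $F(r)=F(p)>0$. By (5), the point $r'=\operatorname{med}(p,r,q)$ has $F(r')>0$. It also satisfies $r'_0=r_0$ and $p\wedge q\le r'\le p\vee q$. Applying (5) with $r'$ in place of $r$ therefore gives
$$F(p)F(r')F(q)\le F(p\vee q)F(r')F(p\wedge q).$$
Cancelling $F(r')$ proves (1) for $p,q$.

**Proof of (b).** Suppose that $f_0$ and $f$ are strongly MTP₂. Then $F$ is MTP₂. By translation invariance, (1) for $F$ at $(p+\alpha\mathbf 1,q)$ is (4) for $F$ at $(p,q,\alpha)$. So both factors of $g$ satisfy (4), and hence $g$ does.

Conversely, suppose that $g$ is strongly MTP₂. Taking $\alpha=0$ and using (a) shows that $f$ is strongly MTP₂. Choose $x$ with $f(x)>0$. The map $s\mapsto(s,x+s\mathbf 1)$ commutes with $\vee$, $\wedge$ and translations, and
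$$g(s,x+s\mathbf 1)=f(x)f_0(s).$$
Restricting (4) for $g$ to this line and cancelling $f(x)^2$ gives (4) for $f_0$. ∎

## 5. Consistency of the estimator

Let $\mathcal U$ be the convex set of Laplacians of connected graphs on $d$ vertices. Fix $k$, and let $L^{(k)}$ be $L$ with row and column $k$ deleted. Since $L\mathbf 1=0$, we have $L=D^\top L^{(k)}D$. The identity $y^\top Ly=\sum_{i<j}(-L_{ij})(y_i-y_j)^2$ then shows that a Laplacian lies in $\mathcal U$ exactly when $L^{(k)}$ is positive definite.

Given an estimate $\overline\Gamma$ of $\Gamma$, the estimator $\widehat\Theta$ of [REZ] maximizes
$$\ell(L)=\log\det L^{(k)}-\sum_{i<j}(-L_{ij})\overline\Gamma_{ij}$$
over $\mathcal U$. The fitted variogram is $\widehat\Gamma_{ij}=(e_i-e_j)^\top\widehat\Theta^+(e_i-e_j)$.

**Theorem 3** ([REZ, Theorems 5.7 and 5.9]). *Suppose that $Y$ is EMTP₂ and $\overline\Gamma\to\Gamma$ in probability. With probability tending to one, $\widehat\Theta$ exists, is unique, and has a graph containing that of $\Theta$. Moreover, $\widehat\Theta\to\Theta$ and $\widehat\Gamma\to\Gamma$ in probability.*

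The proof is the usual comparison of the likelihood with its value at the true parameter. Related consistency results in symmetrized Stein loss appear in [SGJ, Pa].

**Proof.** By Theorem 1, $\Theta\in\mathcal U$. Fix $\varepsilon\in(0,1)$. Taking $z=e_i-e_j$ in the hypothesis on $\Gamma$ shows that $\Gamma_{ij}>0$ for $i\ne j$. So, with probability tending to one,
$$|\overline\Gamma_{ij}-\Gamma_{ij}|\le\varepsilon\Gamma_{ij}\qquad\text{for all }i<j.$$
We work on this event.

For $L\in\mathcal U$, let $b_1,\dots,b_{d-1}>0$ be the eigenvalues of $B=(\Sigma^{(k)})^{1/2}L^{(k)}(\Sigma^{(k)})^{1/2}$. Then
$$\sum_a b_a=\operatorname{tr}\big(L^{(k)}\Sigma^{(k)}\big)=-\tfrac12\operatorname{tr}(L\Gamma)=\sum_{i<j}(-L_{ij})\Gamma_{ij}.$$
For $L=\Theta$ this sum is $d-1$. Since the edge weights of both $L$ and $\Theta$ are nonnegative,
$$\ell(L)-\ell(\Theta)\le\sum_a\big(\log b_a-(1-\varepsilon)b_a+1+\varepsilon\big).$$
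Put $h(t)=t-1-\log t$. Every $L\in\mathcal U$ with $\ell(L)\ge\ell(\Theta)$ therefore satisfies
$$\sum_a h\big((1-\varepsilon)b_a\big)\le(d-1)\big(\varepsilon-\log(1-\varepsilon)\big). \tag{6}$$

The function $h$ is continuous and nonnegative, vanishes only at $1$, and tends to infinity at $0$ and at $\infty$. So (6) bounds the $b_a$ away from $0$ and $\infty$, and the nonempty set $\{L\in\mathcal U:\ell(L)\ge\ell(\Theta)\}$ is compact. Hence a maximizer exists. It is unique by strict concavity of $\log\det$.

As $\varepsilon\to0$, (6) forces $B\to I$, and hence $L\to\Theta$, uniformly over all $L$ satisfying (6). Thus $\widehat\Theta\to\Theta$ in probability. Continuity of inversion on $\mathbf 1^\perp$ gives $\widehat\Gamma\to\Gamma$ in probability. Finally, with probability tending to one, every strictly negative entry of $\Theta$ is also strictly negative in $\widehat\Theta$. ∎
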